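\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}

\title{An elementary proof that rational points on non-linear horocycles equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pattison proved that the rational points of an expanding non-linear horocycle section equidistribute in the space of affine unimodular lattices, and deduced limit laws for the pigeonhole statistics of $\sqrt n$ modulo $1$. That proof starts from a theorem of Elkies and McMullen, and hence from Ratner's measure classification.

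We give a short direct proof which uses no ergodic theory, no earlier equidistribution theorem for horocycles and no Weil bound. Its main ingredients are one van der Corput differencing and the fact that a cubic has at most three roots. We also rederive the pigeonhole limit laws.
\end{abstract}

\section{Introduction}

Write $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$. For $N\in\N$ let $\Omega_N=\{k/N:0\le k<N\}$. The arcs $I_N(t)=[t-\frac1{2N},t+\frac1{2N})+\Z$ with $t\in\Omega_N$ divide $\T$ into $N$ pigeonholes. For $s\ge0$ and an integer $j\ge0$, let $E_{j,N}(s)$ be the fraction of these arcs which contain $\sqrt n$ for exactly $j$ integers $1\le n\le sN$. We give new proofs of Theorems 1.1, 1.2 and 1.4 of Pattison \cite{Pat23}, and keep their numbering.

\begin{theorem}[Pattison]\label{pigeon}
The limit $E_j(s)=\lim_{N\to\infty}E_{j,N}(s)$ exists for every $j$ and $s$, and it is a $C^2$ function of $s\ge 0$.
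\end{theorem}

To follow all values of $s$ at once, choose $t\in\Omega_N$ uniformly at random and record the times at which its arc is hit:
\[
\xi_N=\sum_{n\ge1:\ \sqrt n\in I_N(t)}\delta_{n/N}.
\]
Let $L\subset\R^2$ be a Haar-random affine unimodular lattice, and put
\[
\mathcal C=\{(u,v)\in\R^2:-u\le v<u\},\qquad \xi=\sum_{(u,v)\in L\cap\mathcal C}\delta_{u^2}.
\]

\begin{theorem}[Pattison]\label{process}
As $N\to\infty$, the point processes $\xi_N$ on $[0,\infty)$ tend to $\xi$ in distribution.
\end{theorem}

Both limits come from the equidistribution theorem described next.

\subsection{Horocycle Sections}

Let $G=\SL(2,\R)\ltimes\R^2$, with $(A,v)(A',v')=(AA',vA'+v')$ for row vectors $v,v'$. Let $\Gamma=\SL(2,\Z)\ltimes\Z^2$, and let $m_X$ be the $G$-invariant probability measure on $X=\Gamma\backslash G$. A function on $X$ is \emph{piecewise continuous} if it is continuous at $m_X$-almost every point.

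Fix $p\in\N$, a bounded function $x:[0,p]\to\R$ and a $C^1$ function $y:[0,p]\to\R$. Set
\[
\sigma(t)=\left(\begin{pmatrix}1&2t\\0&1\end{pmatrix},(x(t),y(t))\right),\qquad
a(N)=\left(\begin{pmatrix}N^{-1/2}&0\\0&N^{1/2}\end{pmatrix},(0,0)\right).
\]
The \emph{horocycle section} $\sigma$ is \emph{non-linear} if
\begin{equation}\label{nonlinear}
\{t\in[0,p]:y(t)=\alpha t+\beta\}\ \text{ is Lebesgue null for all }\alpha,\beta\in\mathbb Q.
\end{equation}
The proof in \cite{Pat23} starts from the following consequence of Ratner's theorem. We state it only for comparison.

\begin{theorem}[{\cite[Theorem 2.2]{EM04}}]\label{EM}
If $\sigma$ is smooth and non-linear, and extends to a section with $\Gamma\sigma(t+p)=\Gamma\sigma(t)$, then $\frac1p\int_0^pf(\Gamma\sigma(t)a(M))\,dt\to\int f\,dm_X$ as $M\to\infty$ for all bounded continuous $f$.
\end{theorem}

Our main object is its discrete counterpart.

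\begin{theorem}[Pattison]\label{main}
Suppose that $\sigma$ is non-linear, that $f:X\to\R$ is bounded and piecewise continuous, and that $C\ge1$. Then
\[
\frac1{pN}\sum_{k=0}^{pN-1}f\big(\Gamma\sigma(\tfrac kN)a(M)\big)\longrightarrow\int_Xf\,dm_X
\]
as $N\to\infty$, uniformly for $N/C\le M\le CN$.
\end{theorem}

\begin{remark}
In \cite{Pat23} the section is also smooth and periodic, which we do not need. Condition \eqref{nonlinear} is that of \cite{EM04,Pat22}. The arXiv version of \cite{Pat23} prints it with an existential quantifier on $\alpha,\beta$; the example $x=y=0$ shows that \eqref{nonlinear} is what is meant.
\end{remark}

\begin{remark}
Pattison passes from Theorem \ref{EM} to Theorem \ref{main} using mixing, a special flow and disjointness. The effective version in \cite{Pat22} assumes an effective form of Theorem \ref{EM} and uses a rate of mixing.

We follow instead the Fourier approach to continuous averages, due to Str\"ombergsson \cite{Str15} and developed by Browning and Vinogradov \cite{BV16}. The closest work is Vinogradov's \cite{Vin16}, which gives a rate in Theorem \ref{EM} under a curvature hypothesis on $y$. The differencing in \S\ref{sums}, and the complete sums to which it leads, appear in \cite[\S2]{Vin16}. There the sums are estimated by the Weil--Bombieri bound and by results of Cochrane and Zheng for prime powers. Radziwi\l\l{} and Technau \cite{RT24} treat the gaps of $\sqrt n$ modulo $1$ without Ratner's theorem by a different route, the circle method.

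We add three things to the Fourier approach. The restriction to rational points is handled by one extra frequency in the exponential sum. Lemma \ref{shift} replaces curvature by \eqref{nonlinear}. Lemma \ref{inverse} replaces the Weil bound by a constant saving at each prime. The principle that such savings suffice on average over the modulus goes back to Hooley \cite{Hoo64}; see also \cite{KS21}.
\end{remark}

\subsection{Outline of Proof}

In \S\ref{space} we reduce Theorem \ref{main} to an explicit family of test functions. For these, the average over $k$ turns into a sum over the fractions $t=d/2c$ with $\gcd(c,d)=1$ and $c\asymp\sqrt N$, as we compute in \S\ref{complete}. What is needed is that the triples
\[
\big(\bar d/c,\ Nt,\ cy(t)\big)\in\T^3,\qquad\text{where } d\bar d\equiv1 \pmod c,
\]
become uniformly distributed. We check Weyl's criterion for them in \S\ref{sums}.

Besides textbook analysis, this uses only the Chinese remainder theorem, the divergence of the sum of the reciprocals of the primes, the density of coprime pairs and the covolume of $\SL(2,\Z)$. Theorems \ref{pigeon} and \ref{process} are deduced in \S\S\ref{stats}--\ref{limit}.

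\section{The Space $X$}\label{space}

We recall three standard facts.
\begin{itemize}
\item The point $\Gamma(A,v)$ is identified with the affine lattice $\Z^2A+v$. Put $\omega=vA^{-1}$, so that $\omega_1=v_1A_{22}-v_2A_{21}$. Then $X$ is the quotient of $\SL(2,\R)\times\T^2$ by the action $\gamma(A,\omega)=(\gamma A,\omega\gamma^{-1})$ of $\SL(2,\Z)$.

\item A finite measure $\nu$ on $X$ is determined by its invariant lift $\tilde\nu$, where $\tilde\nu(F)=\nu(\sum_\gamma F\circ\gamma)$ for $F\in C_c(\SL(2,\R)\times\T^2)$. Since $\sum_\gamma F\circ\gamma\in C_c(X)$, weak-star convergence passes to lifts.

\item The lift of $m_X$ is $\mu\times d\omega$, where $\mu$ is the Haar measure for which $\SL(2,\Z)$ has covolume $1$. Off the null set $\{A_{21}=0\}$ we use the coordinates
\[
r=A_{21},\qquad\theta=A_{11}/A_{21},\qquad\lambda=A_{22}/(2A_{21}).
\]
The classical formula for the covolume (see \cite{Sie45}) gives
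\begin{equation}\label{haar}
d\mu=\zeta(2)^{-1}\,d\theta\,dA_{21}\,dA_{22}=\zeta(2)^{-1}\,2|r|\,dr\,d\theta\,d\lambda .
\end{equation}
\end{itemize}

Let $H=\{A:A_{21}>0\}$. By a \emph{product function} we mean a function on $H$ of the form $\psi(A)=\rho(r)\phi_1(\theta)\phi_2(\lambda)$, with $\rho\in C_c((0,\infty))$ and $\phi_1,\phi_2\in C_c(\R)$, extended by zero to $\SL(2,\R)$.

\begin{lemma}\label{criterion}
Let $\nu_N$ be probability measures on $X$. Suppose that, for every product function $\psi$ and every $n\in\Z$,
\begin{equation}\label{test}
\int\psi(A)e(n\omega_1)\,d\tilde\nu_N\longrightarrow
\begin{cases}\mu(\psi)&\text{if }n=0,\\0&\text{if }n\ne0.\end{cases}
\end{equation}
Then $\nu_N(f)\to m_X(f)$ for all $f\in C_c(X)$.
\end{lemma}

\begin{proof}
It is enough to show that every weak-star limit point $\nu$ equals $m_X$. For a column vector $m\in\Z^2$ and a bounded Borel set $B\subset\SL(2,\R)$, put $\nu^m(B)=\int_{B\times\T^2}e(\omega m)\,d\tilde\nu$. Then $|\nu^m|\le\nu^0$, and invariance gives $\nu^{\gamma m}(\gamma B)=\nu^m(B)$.

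Product functions determine Radon measures on $H$, so $\nu^0=\mu$ on $H$. The translates $\gamma H$ cover $\SL(2,\R)$, and so $\nu^0=\mu$ everywhere. Any $m\ne0$ can be written as $\gamma\binom n0=(-\gamma)\binom{-n}0$ with $n\ne0$. By \eqref{test}, $\nu^m$ vanishes on $\gamma H\cup(-\gamma)H$. The complement of this set is $\mu$-null, so $\nu^m=0$. Hence $\tilde\nu=\mu\times d\omega$.
\end{proof}

\section{An Exponential Sum over Fractions}\label{sums}

From now on $Q=\sqrt N$. Let $U=\{(r,z)\in\R^2:0<z<2pr\}$, and let $\mathcal F$ be the set of coprime integer pairs $(c,d)\in U$. We abbreviate $d/2c$ to $t$, and a bar denotes an inverse modulo $c$. Implied constants may depend on $\sigma$ and on the fixed weights and frequencies.

\begin{proposition}\label{weyl}
Assume \eqref{nonlinear}. For $\rho\in C_c((0,\infty))$ and $(h,j,n)\in\Z^3\setminus\{0\}$,
\[
\sum_{(c,d)\in\mathcal F}\rho(c/Q)\,e\big(h\bar d/c+jNt+ncy(t)\big)=o(Q^2).
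\]
\end{proposition}

We need one lemma for smooth phases and one for modular inverses.

\begin{lemma}\label{shift}
Let $F:U\to\R$ be $C^1$, with $\nabla F\notin\mathbb Q^2$ almost everywhere. For $W\in C_c(U)$ and $k\in\Z$,
\[
\sum_{\gcd(c,\,d(d+k))=1}W(c/Q,d/Q)\,e\big(QF(c/Q,d/Q)\big)=o(Q^2).
\]
\end{lemma}

\begin{proof}
Only pairs with $1\le c,d\ll Q$ occur, and a prime $\ell$ divides both $c$ and $d(d+k)$ for $O(Q^2/\ell^2)$ of them. So, with an error $O(Q^2/P)$, we may relax the condition of summation to $\gcd(c,d(d+k),q)=1$, where $q=P!$. Write the new sum as $Q^2\Lambda_Q(W)$. It suffices to show that $\Lambda_Q(W)\to0$ for each fixed $P$.

The new condition has period $q$ in each variable. Shifting the $i$th variable by $q$ changes the weight by $o(1)$ and the phase by $q\,\partial_iF+o(1)$, uniformly, and it does not change the sum. Therefore
\[
\Lambda_Q(Wg_i)\to0\quad\text{for every }W\in C_c(U),\qquad\text{where }g_i=1-e(q\,\partial_iF).
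\]
Let $D=|g_1|^2+|g_2|^2$ and $\epsilon>0$. Apply this with $W\overline{g_i}/(D+\epsilon)$ in place of $W$ (the bar here being complex conjugation) and add over $i=1,2$. We get $\Lambda_Q(WD/(D+\epsilon))\to0$. Bounding the rest of $\Lambda_Q(W)$ by a Riemann sum gives
\[
\limsup_{Q\to\infty}|\Lambda_Q(W)|\le\int_U\frac{\epsilon\,|W|}{D+\epsilon}.
\]
By hypothesis $D>0$ almost everywhere, so the integral tends to $0$ with $\epsilon$.
\end{proof}

\begin{lemma}\label{inverse}
For non-zero integers $h,k$ and $w\in C_c(\R)$,
\[
\sum_{1\le c\le Q}\ \Bigg|\sum_{d:\ \gcd(c,\,d(d+k))=1}w(d/c)\,e\bigg(\frac{h(\overline{d+k}-\bar d)}c\bigg)\Bigg|=o(Q^2).
\]
\end{lemma}

\begin{proof}
Grouping the $d$ by residue class modulo $c$ replaces $w$ by its periodisation, which is a uniform limit of trigonometric polynomials. So it suffices to show, for each $m\in\Z$, that $\sum_{c\le Q}|T(c)|=o(Q)$, where
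\[
T(c)=\frac1c\sum_{\substack{d\bmod c\\ \gcd(c,\,d(d+k))=1}}e\Big(\frac{R(d)}c\Big),\qquad R(d)=md-hk\,\overline{d(d+k)}.
\]
By the Chinese remainder theorem, $T(c)$ is a product of factors of modulus at most $1$, one for each prime power exactly dividing $c$. If a prime $\ell$ divides $c$ exactly once, written $\ell\,\|\,c$, its factor is
\[
T_\ell=\frac1\ell\sum_{d\in\mathbb F_\ell\setminus\{0,-k\}}e\big(bR(d)/\ell\big)\qquad\text{for some }b\in\mathbb F_\ell^\times .
\]

Let $\ell>\max(12,|hk|)$. In $\mathbb F_\ell$, the equation $R(d)=z$ says that $(md-z)d(d+k)-hk=0$. This polynomial in $d$ is non-zero and has degree at most $3$, so each $\ell$th root of unity occurs at most three times in $T_\ell$. Thus at most $3(\ell/6+1)\le3\ell/4$ terms lie within $30^\circ$ of any given direction. Projecting onto the direction of $T_\ell$ gives
\[
|T_\ell|\le\kappa:=\tfrac34+\tfrac14\cos30^\circ<1 .
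\]

For any finite set $\mathcal P$ of such primes we now have $|T(c)|\le\prod_{\ell\in\mathcal P,\ \ell\|c}\kappa$. The right side is periodic in $c$, with mean value
\[
\prod_{\ell\in\mathcal P}\Big(1-(1-\kappa)\frac{\ell-1}{\ell^2}\Big).
\]
This can be made arbitrarily small, because $\sum_\ell1/\ell=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
The terms with $t$ within $\epsilon$ of $0$ or $p$ contribute $O(\epsilon Q^2)$. We may therefore insert a real weight $w(t)$, with $w\in C_c((0,p))$. Call the resulting sum $S$ and its terms $Z(c,d)$, with $Z=0$ outside $\mathcal F$.

Suppose first that $h=j=0$, so that $n\ne0$. The phase is $QF(c/Q,d/Q)$ with $F(r,z)=nr\,y(z/2r)$, and
\[
\nabla F(r,z)=n\big(y(t)-ty'(t),\ \tfrac12y'(t)\big),\qquad t=z/2r .
\]
If this vector is rational, then $t$ lies in the set \eqref{nonlinear} for the rational numbers $\alpha=y'(t)$ and $\beta=y(t)-ty'(t)$. There are countably many such sets and all are null. So Lemma \ref{shift} with $k=0$ gives $S=o(Q^2)$.

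Now suppose that $(h,j)\ne(0,0)$. For an integer $2\le K\le Q$ we have $KS=\sum_{c,d}\sum_{i=1}^KZ(c,d+i)$, where the outer sum has $O(Q^2)$ non-zero terms. Cauchy--Schwarz gives van der Corput's inequality
\[
|S|^2\ll\frac{Q^4}K+Q^2\max_{1\le k<K}|C_k|,\qquad C_k=\sum_{c,d}Z(c,d+k)\overline{Z(c,d)},
\]
with a constant independent of $K$. Hence it suffices to show that $C_k=o(Q^2)$ for each fixed $k\ge1$. Since $c\,y(t+k/2c)-c\,y(t)=ky'(t)/2+o(1)$ uniformly,
\[
C_k=\sum_c|\rho(c/Q)|^2\,e\Big(\frac{jkN}{2c}\Big)\sum_{d:\ \gcd(c,\,d(d+k))=1}w_k(t)\,e\bigg(\frac{h(\overline{d+k}-\bar d)}c\bigg)+o(Q^2),
\]
where $w_k(t)=w(t)^2e(nky'(t)/2)$ is continuous. If $h\ne0$, this is $o(Q^2)$ by Lemma \ref{inverse}. If $h=0$, then $j\ne0$ and we apply Lemma \ref{shift} with $F(r,z)=jk/2r$. Indeed $QF(c/Q,d/Q)=jkN/2c$, and $\partial_1F=-jk/2r^2$ is rational for only countably many $r$.
\end{proof}

\section{Completing the Proof of Theorem \ref{main}}\label{complete}

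\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu_N$ be the average of the point masses at $\Gamma\sigma(k/N)a(N)$ for $0\le k<pN$. We verify \eqref{test} for $\psi=\rho(r)\phi_1(\theta)\phi_2(\lambda)$. The lift $\tilde\nu_N$ places mass $1/pN$ at $\gamma\sigma(k/N)a(N)$ for each $k$ and each
\[
\gamma=\begin{pmatrix}b&*\\c&-d\end{pmatrix}\in\SL(2,\Z).
\]
This point is
\[
\left(\begin{pmatrix}b/Q&*\\c/Q&(2ck/N-d)Q\end{pmatrix},\ \big(x(k/N)/Q,\ y(k/N)Q\big)\right).
\]
It contributes only if $c>0$. With $t=d/2c$, its coordinates are then
\[
r=\frac cQ,\qquad\theta=\frac bc,\qquad\lambda=k-Nt,\qquad\omega_1=\frac{2c\lambda}N\,x(k/N)-c\,y(k/N).
\]

On the support of $\psi$ we have $c\asymp Q$ and $k/N-t=O(1/N)$. For large $N$ we have $c>1$, so coprimality keeps $t$ at distance at least $1/2c\gg1/Q$ from $0$ and $p$. On this support, the condition $0\le k<pN$ is therefore equivalent to $(c,d)\in\mathcal F$. When it holds, $\omega_1=-cy(t)+O(1/Q)$.

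For each $(c,d)\in\mathcal F$ we may thus sum over all $k\in\Z$ and all $b\equiv-\bar d\pmod c$. There are $O(N)$ non-zero terms in total. Writing $\Phi_i(z)=\sum_{m\in\Z}\phi_i(m-z)$, we obtain
\[
\int\psi(A)e(n\omega_1)\,d\tilde\nu_N=\frac1{pN}\sum_{(c,d)\in\mathcal F}\rho(c/Q)\,\Phi_1(\bar d/c)\,\Phi_2(Nt)\,e(-ncy(t))+O(1/Q).
\]
Approximate $\Phi_1,\Phi_2\in C(\T)$ uniformly by trigonometric polynomials. By Proposition \ref{weyl}, the limit is $0$ if $n\ne0$. If $n=0$, only the means $\int_\T\Phi_i=\int_\R\phi_i$ contribute. Coprime pairs have density $1/\zeta(2)$, so the limit is then
\[
\frac1{p\,\zeta(2)}\int_0^\infty2pr\,\rho(r)\,dr\int_\R\phi_1\int_\R\phi_2,
\]
which is $\mu(\psi)$ by \eqref{haar}. Lemma \ref{criterion} now gives $\nu_N(f)\to m_X(f)$ for all $f\in C_c(X)$.

For such $f$, the translates $f(\,\cdot\,a(z))$ with $1/C\le z\le C$ all have the same integral and form a compact set in the supremum norm. The convergence is therefore uniform over them. Since $a(M)=a(N)a(M/N)$, the theorem holds for $f\in C_c(X)$. So, along any sequence $M_N\in[N/C,CN]$, the probability measures in the theorem converge weak-star to the probability measure $m_X$. They then converge weakly, and the portmanteau theorem covers all bounded piecewise continuous $f$.
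\end{proof}

\begin{remark}
Replacing $k$ by $k+\tau$, with $0\le\tau<1$, only translates $\phi_2$ in this proof. Integrating the resulting statement over $\tau$, with $N=\lfloor M\rfloor$, proves Theorem \ref{EM}.
\end{remark}

\section{Pigeonhole Statistics}\label{stats}

Take $p=1$ and $(x(t),y(t))=(t,t^2)$, which satisfies \eqref{nonlinear}. For $t\in\Omega_N$ let $L_{N,t}$ be the affine lattice $\Gamma\sigma(t)a(N)$. Its connection with $\sqrt n$ is due to Elkies and McMullen \cite{EM04}; see also \cite[\S4]{Mar07}. At rational points the connection takes an exact form.

\begin{lemma}\label{exact}
For every $t\in\Omega_N$,
\[
\sum_{n\ge1:\ \sqrt n\in I_N(t)}\delta_{n/N}=\sum_{(u,v)\in L_{N,t}\cap\mathcal C}\delta_{u^2-vN^{-3/2}}.
\]
\end{lemma}

\begin{proof}
The points of $L_{N,t}$ are $((m+t)/Q,(2mt+i+t^2)Q)$ with $m,i\in\Z$. Putting $z=m+t$ and $n=m^2-i$, they become
\[
(u,v)=\big(z/Q,\ (z^2-n)Q\big),\qquad z\in t+\Z,\quad n\in\Z,
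\]
and $n/N=u^2-vN^{-3/2}$. Such a point lies in $\mathcal C$ exactly when $-z/N<n-z^2\le z/N$. These three numbers belong to $N^{-2}\Z$, so the condition is equivalent to
\[
\big(z-\tfrac1{2N}\big)^2\le n<\big(z+\tfrac1{2N}\big)^2 .
\]
This holds if and only if $n\ge1$ and $z-\frac1{2N}\le\sqrt n<z+\frac1{2N}$, because either statement forces $z>0$ and hence $z\ge1/N$. Each $n\geq 1$ with $\sqrt n\in I_N(t)$ arises from exactly one $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{process} and of the convergence in Theorem \ref{pigeon}]
Let $L_N=L_{N,t}$, with $t$ uniform in $\Omega_N$. By Theorem \ref{main}, $L_N\to L$ in distribution. By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil99}, we may realise these lattices on one probability space so that $L_N\to L$ almost surely.

Fix $s\ge0$. The translation part of $L$ is uniform, so $L$ almost surely misses any given null subset of $\R^2$. In particular it misses $\partial\mathcal C$ and the line $u=\sqrt s$. On $\mathcal C$ we have $u^2-vN^{-3/2}\ge u^2-u$. By Lemma \ref{exact}, the atoms of $\xi_N$ in a bounded interval therefore come from a bounded region independent of $N$. There the points of $L_N$ converge to those of $L$, and each eventually lies in $\mathcal C$ if and only if its limit does.

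Hence, almost surely, $\xi_N\to\xi$ vaguely and $\xi_N([0,s])=\xi([0,s])$ for all large $N$. The first statement proves Theorem \ref{process}. The second gives
\begin{equation}\label{Ej}
E_{j,N}(s)\longrightarrow E_j(s)=m_X\big\{L:\ |L\cap\mathcal C\cap\{u\le\sqrt s\}|=j\big\}.\qedhere
\end{equation}
\end{proof}

\section{Regularity of the Limiting Distribution}\label{limit}

It remains to see that the function \eqref{Ej} is $C^2$. This concerns $m_X$ alone, and \cite{Pat23} quotes it from Marklof and Str\"ombergsson \cite[Proposition 8.13]{MS10}. For completeness we prove it by Siegel's unfolding method \cite{Sie45}.

\begin{proof}[Proof that $E_j$ is $C^2$]
Call $v/2u$ the \emph{slope} of a point $(u,v)$ with $0<u<1$. The points with slope in $(b,b')$ form an open triangle $\Delta(b,b')$ of area $b'-b$. Let $Y_s=|L\cap\Delta(0,s)|$. The triangle in \eqref{Ej} has area $s$, so $E_j(s)=m_X(Y_s=j)$ by the invariance of $m_X$. Put $F_i(s)=\int\max(Y_s-i,0)\,dm_X$. Then
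\[
E_j=F_{j-1}-2F_j+F_{j+1},\qquad F_{-1}(s)=s+1,\qquad F_0(s)=s,
\]
so it suffices to treat $F_i$ for $i\ge1$.

For distinct $P,P'\in L$ we can write $L=P+\Z^2A$, where $A$ has bottom row $(P'-P)/n$. The integer $n\ge1$ is unique, and so is the coordinate $\theta$ of $A$ modulo $1$. Denote this lattice by $L(P,P',n,\theta)$. Unfolding with \eqref{haar} gives, for measurable $J\ge0$,
\[
\int_X\sum_{P\ne P'\in L}J(P,P',L)\,dm_X=\sum_{n\ge1}\frac1{\zeta(2)n^2}\int_{\R^4}\int_0^1J\big(P,P',L(P,P',n,\theta)\big)\,d\theta\,dP\,dP'.
\]
In particular, the slopes of the points of $L$ are almost surely distinct. So $\max(Y_s-i,0)$ counts the pairs $P,P'\in L$ with slopes $0<b<b'<s$ and $|L\cap\Delta(b,b')|=i-1$. Apply the formula, and shear by $(u,v)\mapsto(u,v-2bu)$, which preserves $\theta$. With $w=b'-b$ we find that $F_i(s)=\int_0^s(s-w)g_i(w)\,dw$, where
\[
g_i(w)=\sum_{n\ge1}\frac1{\zeta(2)n^2}\int_{(0,1)^3}4uu'\,\mathbf 1\big\{|L(P,P',n,\theta)\cap\Delta(0,w)|=i-1\big\}\,du\,du'\,d\theta,
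\]
and now $P=(u,0)$ and $P'=(u',2wu')$.

Fix $n$ and $u\ne u'$. For every $w>0$, the line $PP'$ contributes exactly $n-1$ lattice points to $\Delta(0,w)$. The lattice points off this line depend continuously on $w\ge0$, and they slide parallel to $PP'$ as $\theta$ varies. At a given $w_0>0$ no side of the triangle is parallel to $PP'$, so for almost every $\theta$ none of these points is on the boundary. At $w_0=0$ the triangle collapses into the line $PP'$, which they avoid. In both cases the integrand is, for almost every $(u,u',\theta)$, constant for positive $w$ near $w_0$. By dominated convergence $g_i$ extends continuously to $[0,\infty)$. Hence $F_i$ is $C^2$, with $F_i''=g_i$.
\end{proof}

\end{document}
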